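\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Knot adjacency, satellites and a sharp genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot $K$ is $n$-adjacent to a knot $K'$ if it has $n$ generalized crossings such that changing any non-empty set of them gives $K'$. Kalfagianni and Lin proved that, when $K'$ is the unknot, these changes can be confined to any companion solid torus of $K$. For $n\geq 2$ we replace the unknot by any knot $K'\neq K$ that satisfies the generalized cosmetic crossing conjecture, such as a fibered or an alternating knot. The changes then take place in one prime summand of $K$, and inside every companion solid torus of that summand. A step of the proof is the inequality $g(K)-g(K')\geq n$ for $n\geq 3$, which is optimal for every $n$ and every such $K'$. In particular, for $n\geq 3$ the least genus of a non-trivial knot that is $n$-adjacent to the unknot is exactly $n$.
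\end{abstract}

\maketitle

\section{Introduction}

Knot adjacency is a strong form of the multiple crossing changes that arise in the theory of finite type invariants. We study the following question. If a satellite knot $K$ is adjacent to another knot $K'$, must the crossing changes avoid the companion tori of $K$? Kalfagianni and Lin \cite{KL1} answered it affirmatively when $K'$ is the unknot, and Kalfagianni \cite{K1} considered more general unknotting operations. The proof in \cite{KL1} uses the triviality of $K'$ twice: to force the winding number of $K$ to be zero, and to handle a drop in genus of exactly one, where the theorems of Scharlemann--Thompson \cite{ST1} and Lackenby \cite{La} say nothing about ordinary crossings. We treat non-trivial $K'$, where any winding number must be allowed and $K$ may be composite.

Knots are oriented. A \emph{crossing disc} for $K$ is a disc $D\subset S^3$ whose interior meets $K$ transversely in two points of opposite sign. A \emph{twist} of order $q\neq 0$ along $D$, or generalized crossing change, is $1/q$-surgery on the \emph{crossing circle} $\partial D$. The circle is \emph{nugatory} if it bounds a disc disjoint from $K$.

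\begin{defi}
An \emph{$n$-collection} for $K$ consists of disjoint crossing discs $D_1,\dots,D_n$ and non-zero integers $q_1,\dots,q_n$. Put $L_i=\partial D_i$ and call $L=\bigcup L_i$ the \emph{crossing link}. For $I\subset\{1,\dots,n\}$, let $K_I$ be the result of the twists of order $q_i$ along $D_i$, $i\in I$. The collection \emph{transforms $K$ to $K'$} if $K_I$ is isotopic to $K'$ for every $I\neq\emptyset$. We then call $K$ \emph{$n$-adjacent to $K'$}. If in addition $K$ and the discs lie in a solid torus $V$, and the knots $K_I$, $I\ne\emptyset$, are isotopic to one another in $V$, we call $K$ \emph{$n$-adjacent to $K'$ in $V$}.
\end{defi}

A knot \emph{has no cosmetic crossings} if every twist that preserves its isotopy class is along a nugatory circle. The generalized cosmetic crossing conjecture asserts this for all knots. It is known for the unknot \cite{ST2}, for $2$-bridge knots \cite{To}, for fibered knots \cite{K2}, and, by recent work of Lee \cite{Le}, for all knots whose double branched cover is an L-space. The last class contains the alternating knots.

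\begin{theo}\label{main}
Let $K'$ be a knot with no cosmetic crossings, and let $K$ be a knot not isotopic to $K'$. Suppose that an $n$-collection with $n\geq 2$ and crossing link $L$ transforms $K$ to $K'$. Then every companion torus of $K$ can be isotoped in $S^3\setminus K$ off $L$. More precisely:
\begin{enumerate}
\item[(a)] If $K$ is prime and $V$ is any companion solid torus of $K$, the crossing discs can be isotoped into $V$, where they show that $K$ is $n$-adjacent to $K'$ in $V$.
\item[(b)] In general, $K$ is obtained from a prime knot $\bar K$ by tying local knots away from $L$. Thus $K=\bar K\# R$ and $K'=\bar K'\# R$, where $R$ may be trivial and $L$ is the crossing link of a collection that transforms $\bar K$ to $\bar K'$.
\end{enumerate}
\end{theo}

\begin{corol}\label{model}
Let $K'$ have no cosmetic crossings and let $n\geq2$. Let $K\neq K'$ be a prime satellite knot with companion $C$ and model knot $Q$ in the standard solid torus $V_1$. Then $K$ is $n$-adjacent to $K'$ if and only if $Q$ is $n$-adjacent in $V_1$ to a knot that the satellite embedding carries to $K'$. If this happens and the winding number of $Q$ is non-zero, then $C$ is either a companion of $K'$ or $K'$ itself.
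\end{corol}

When $K'$ is the unknot, these are Theorem 1.3 and Corollary 1.4 of \cite{KL1} for $n\geq 2$. Their case $n=1$ does not extend to other knots $K'$ (Remark \ref{none}). Our proof rests on a second result.

\begin{theo}\label{genus}
Under the hypotheses of Theorem \ref{main},
\[
g(K)-g(K')\geq 1 \ \text{ if } n=2,\qquad g(K)-g(K')\geq n \ \text{ if } n\geq 3 .
\]
For every such $K'$ and every $n\geq2$, equality holds for some $K$.
\end{theo}

The earlier bounds are $n\leq 3g(K)-1$, due to Howards and Luecke \cite{HL} for ordinary crossings and trivial $K'$, and $n\leq 6g(K)-3$, due to Kalfagianni and Lin \cite{KL2} whenever $g(K)>g(K')$. See \cite{CDS} for a recent account. The inequality $g(K)>g(K')$ for fibered $K'$ is due to Kalfagianni \cite{K2}. We adopt from \cite{HL,KL1} the device of recording crossing discs by arcs on a Seifert surface.

We have not removed the hypothesis on $K'$ from Theorem \ref{main}. Removing it from Theorem \ref{genus} is equivalent to proving the generalized cosmetic crossing conjecture (Remark \ref{cosm}).

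Section 2 collects the known results we need. In Section 3 we prove the inequalities of Theorem \ref{genus}. In Section 4 we move a single crossing circle off a companion torus. When the genus drops by exactly one, we do this by re-embedding a solid torus so as to make the drop larger. Section 5 contains the proof of Theorem \ref{main}. Section 6 gives examples showing that the results are sharp.

\section{Preliminaries}

We write $E(K)=S^3\setminus\Int N(K)$ and take Seifert surfaces in $E(K)$. A \emph{companion torus} is an incompressible torus in $E(K)$ that is not boundary parallel. It bounds a knotted solid torus containing $K$, a \emph{companion solid torus}. The first theorem below is a consequence of work of Gabai \cite{Ga}.

\begin{theo}[{\cite[Theorem 2.1]{KL2}}]\label{gab}
If an $n$-collection with $n\geq1$ transforms $K$ to $K'$, possibly with $K'$ isotopic to $K$, then the least genus of a Seifert surface for $K$ disjoint from $L$ is $\max\{g(K),g(K')\}$.
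\end{theo}

\begin{theo}[{\cite[Corollaries 3.2 and 4.4]{ST1}; see also \cite{La} and \cite[Theorem 2.1]{KL1}}]\label{st}
Suppose that a twist of order $q$ lowers the genus of $K$ by at least two, or that it lowers the genus and $|q|\geq2$. Then any companion torus of $K$ can be isotoped in $S^3\setminus K$ off the crossing circle.
\end{theo}

The twists are realized by homeomorphisms of the exterior of $L$, supported near the discs and carrying $K$ to $K_I$. So a Seifert surface disjoint from $L$, or an isotopy of the collection, can be transferred from any $K_I$ to any other.

The surface $D_i\cap E(K)$ is a pair of pants bounded by $L_i$ and two meridians. A \emph{core} of $D_i$ is an arc $\alpha_i$ in it joining the two meridians. By an isotopy supported near $D_i$ we can \emph{shrink} $D_i$ into any neighborhood of $N(K)\cup\alpha_i$. An isotopy of the system of cores, keeping their ends on these meridians, extends to an isotopy of the collection. We always arrange that a Seifert surface $F$ meets each of these meridians once, and we call $F$ \emph{adapted} to $D_i$ if $F\cap D_i$ is a single core. If $F$ misses $L_i$, then $F\cap D_i$ is a core together with some circles, and shrinking $D_i$ makes $F$ adapted to it.

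We often use the usual \emph{disc exchange}. If some circle of intersection of two surfaces $G$ and $F$ bounds a disc in each, we take one that is innermost on $F$, replace the disc in $G$ by the disc in $F$, and push it off $F$.

\begin{defi}
A collection is \emph{regular} if $n\geq 2$, it transforms $K$ to a knot $K'$ not isotopic to $K$, and $L_j$ is nugatory for $K_I$ whenever $I$ contains an index other than $j$.
\end{defi}

The collection in Theorem \ref{main} is regular, because the twist along $D_j$ relates $K_{I\setminus\{j\}}$ and $K_{I\cup\{j\}}$, which are both isotopic to $K'$. Our proofs use nothing else about $K'$. Note that in a regular collection
\begin{equation}\label{not}
\text{no } L_j \text{ is nugatory for } K \text{ or for } K_{\{j\}},
\end{equation}
since otherwise $K$ would be isotopic to $K_{\{j\}}$.

\begin{lem}\label{dehn}
Let $F$ be a minimal genus Seifert surface for a knot $J$, adapted to some disjoint crossing discs. If the boundary of one of them is null-homotopic in $E(J)$, then it bounds a disc in $E(J)$ whose interior misses all of them.
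\end{lem}

\begin{proof}
Shrink the crossing discs until they are properly embedded in a regular neighborhood $U$ of $N(J)\cup F$. As $F$ is incompressible, $X=S^3\setminus\Int U$ is $\pi_1$-injective in $E(J)$. The crossing circle lies on $\partial X$ and is null-homotopic in $X$. Apply Dehn's lemma and reverse the shrinking.
\end{proof}

A statement similar to the next one appears in \cite{BK}.

\begin{lem}\label{inV}
If $K$ and the discs of a regular collection lie in the interior of a knotted solid torus $V$, then the knots $K_I$, $I\neq\emptyset$, are isotopic in $V$.
\end{lem}

\begin{proof}
Let $j\notin I\neq\emptyset$, and let $\Delta$ be a disc bounded by $L_j$ that misses $K_I$. If $\partial V$ is incompressible in $V\setminus(K_I\cup L_j)$, it is incompressible in $S^3\setminus(K_I\cup L_j)$, and disc exchanges along $\partial V$ move $\Delta$ into $V$. Otherwise $K_I\cup L_j$ lies in a ball in $V$, and exchanges along the boundary of that ball do the same. So $L_j$ is nugatory in $V$, and $K_I$ is isotopic to $K_{I\cup\{j\}}$ in $V$.
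\end{proof}

\begin{lem}\label{prime}
Let $C$ be a prime knot and $Y=E(C)$.
\begin{enumerate}
\item[(a)] Let $s$ be a proper arc in $Y$ that is not homotopic rel endpoints into $\partial Y$, and let $m$ be the meridian at its terminal point. Then $sms^{-1}$ is not homotopic rel endpoints into $\partial Y$.
\item[(b)] If $V$ is a companion solid torus of $C$, then a meridian of $C$ is not freely homotopic in $V\cap Y$ into $\partial V$.
\item[(c)] If a knot $K$ has winding number one in $V_0=S^3\setminus\Int Y$, then every companion torus $T$ of $K$ can be isotoped in $E(K)$ off $\partial V_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) or (b) failed, there would be an essential singular annulus in $Y$, respectively $V\cap Y$, with one boundary curve a meridian of $C$. By the characteristic submanifold theory \cite{JS,Jo}, it is homotopic to a vertical annulus in a Seifert fibered piece. Hence there is an embedded essential annulus joining that meridian to $\partial Y$, respectively $\partial V$. In both cases $C$ is composite.

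For (c), note that $\partial V_0$ is incompressible in $E(K)$, and minimize $|T\cap\partial V_0|$. If this number is positive, $\partial V_0$ cuts $T$ into essential annuli. Those in $Y$ are cabling annuli, since $C$ is prime, so their boundary curves run once along $V_0$. An annulus in $V_0$ with such a boundary is parallel into $\partial V_0$ on both of its sides. One side misses $K$, a contradiction.
\end{proof}

\section{Adjacency and genus}

In this section we fix a regular collection and take $K'$ to be $K_{\{1,\dots,n\}}$. All Seifert surfaces are for $K'$.

\subsection{A technical lemma}

\begin{lem}\label{discs}
For $j\neq e$, the circle $L_j$ bounds a disc $\Delta_{j,e}\subset E(K')$ whose interior misses $D_k$ for every $k\neq e$.
\end{lem}

\begin{proof}
The discs $D_k$, $k\neq e$, with the orders $-q_k$, transform $K'$ to $K'$. By Theorem \ref{gab}, after shrinking, some minimal genus Seifert surface is adapted to all of them. Since $L_j$ is nugatory for $K'$, Lemma \ref{dehn} applies.
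\end{proof}

\begin{lem}\label{key}
Let $F$ be a Seifert surface and $\alpha_1,\dots,\alpha_n$ cores, each contained in $F$ or disjoint from $F$. Suppose that $F\cap D_j=\alpha_j$ and that $\alpha_e\subset F$ for some $e\neq j$. Then $F$ has a compressing disc that misses $\alpha_k$ for every $k\neq e$.
\end{lem}

\begin{proof}
By Lemma \ref{discs}, $L_j$ bounds a disc $\Delta\subset E(K')$ that misses $\alpha_k$ for every $k\neq e$. Choose $\Delta$ transverse to $F$ with $|\Delta\cap F|$ minimal. The intersection consists of circles. Suppose that one of them bounds a disc in $F$. For $k\neq e$, a core $\alpha_k\subset F$ reaches $\partial F$ without crossing the circle, so it misses that disc. An exchange then contradicts minimality. Hence all the circles are essential in $F$.

If $\Delta\cap F=\emptyset$, then $\Delta$ also misses $\alpha_e$. After shrinking, it misses $D_k$ for all $k\neq j$, so it survives the twists that lead from $K'$ back to $K_{\{j\}}$. This contradicts (\ref{not}). So $\Delta\cap F\neq\emptyset$, and an innermost subdisc of $\Delta$ is the required compressing disc.
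\end{proof}

\subsection{Removing the arcs one at a time}

For a non-empty set $A\subset\{1,\dots,n\}$, an \emph{$A$-surface} is a Seifert surface that is adapted to $D_i$ for $i\in A$ and is disjoint from some core of $D_i$ for $i\notin A$.

\begin{lem}\label{descent}
We have $g(K)>g(K')$. After shrinking the discs, there is a $\{1\}$-surface of genus at most $g(K)-(n-1)$.
\end{lem}

\begin{proof}
Theorem \ref{gab} gives a $\{1,\dots,n\}$-surface of genus $g=\max\{g(K),g(K')\}$. Let $F$ be an $A$-surface, with cores $\alpha_i$, and suppose that $1,e\in A$ with $e\neq1$. Lemma \ref{key}, with $j=1$, gives a compressing disc $B$ that misses $\alpha_k$ for $k\neq e$. Shrink the discs $D_k$, $k\in A\setminus\{e\}$, off $B$.

Let $F^+$ be a nearby parallel copy of $F$ on the side of $B$. It is adapted to $D_k$ for $k\in A\setminus\{e\}$ and misses $\alpha_k$ for $k\notin A$. Compress $F^+$ along $B$ and discard any closed component. The result is disjoint from $F$, and hence from $\alpha_e$. It is therefore an $(A\setminus\{e\})$-surface, and its genus is smaller than that of $F$.

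After $n-1$ such steps we have a $\{1\}$-surface of genus at most $g-(n-1)$. In particular $g>g(K')$, so $g=g(K)$.
\end{proof}

\begin{lem}\label{rect}
Let $F$ be a $\{1\}$-surface of genus $g(K')$, with cores $\alpha_i$. For each $j\neq2$ there is an embedded rectangle $G_j\subset E(K')$ such that:
\begin{enumerate}
\item[(i)] one side of $G_j$ is $\alpha_2$, the opposite side is the arc $\beta_j=G_j\cap F$, and the other two sides lie on the meridians of $D_2$;
\item[(ii)] $G_j$ misses $\alpha_k$ for $k\neq 2,j$.
\end{enumerate}
The arcs $\beta_j$ are isotopic to one another in $F$ rel endpoints.
\end{lem}

\begin{proof}
The annulus $(D_2\cup\Delta_{2,j})\cap E(K')$ contains $\alpha_2$ and misses $\alpha_k$ for $k\neq2,j$. In general position it meets $F$ in one spanning arc $\beta_j$, which is disjoint from $\alpha_2$, and in circles. Fix a side of $\alpha_2$ in $D_2$, and let $G_j$ be the rectangle between $\alpha_2$ and $\beta_j$ on that side.

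The circles of $G_j\cap F$ bound discs in $F$, since $F$ is incompressible. As in Lemma \ref{key}, these discs miss $\beta_j$ and the cores $\alpha_k$, $k\neq j$. So exchanges remove the circles and preserve (ii).

The three sides of $G_j$ other than $\beta_j$ do not depend on $j$. Hence the $\beta_j$ are homotopic rel endpoints in $E(K')$. As $F$ is $\pi_1$-injective, they are homotopic in $F$, and therefore isotopic in $F$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{genus}]
We prove them for every regular collection. Lemma \ref{descent} gives $g(K)-g(K')\geq n-1$. Suppose that equality holds and $n\geq3$. Then there is a $\{1\}$-surface $F$ of genus $g(K')$, and Lemma \ref{rect} applies.

Slide $\alpha_2$ across $G_1$ until it is a push-off of $\beta_1$ very close to $F$. Keeping it parallel to $F$, follow an isotopy from $\beta_1$ to $\beta_3$. Finally lower it onto $\beta_3\subset F$. This motion misses $\alpha_k$ for $k\geq3$, because these cores are disjoint from $G_1$ and from $F$. It misses $\alpha_1\subset F$, because $\alpha_2$ stays off $F$ until the last moment and $\beta_3\cap\alpha_1=\emptyset$.

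Shrink the other discs away from the motion and extend it to an isotopy of $D_2$. Now $F\cap D_1=\alpha_1$, $\alpha_2\subset F$, and the remaining cores miss $F$. By Lemma \ref{key}, $F$ is compressible. This contradicts $g(F)=g(K')$.
\end{proof}

\section{Crossing circles and companion tori}

\subsection{Tight arcs}

Let $\T$ be a union of disjoint incompressible tori in a 3-manifold. An arc or closed curve transverse to $\T$ is \emph{tight} if no subarc between consecutive points of $\T$ is homotopic rel endpoints into $\T$, within the complementary piece that contains it. By the normal form theorem for graphs of groups, a tight closed curve that meets a torus of $\T$ cannot be homotoped off that torus.

The next lemma is essentially the argument of \cite[Section 3.1]{KL1}, with no assumption on winding numbers.

\begin{lem}\label{tight}
Let $S$ be a minimal genus Seifert surface for a knot $J$, and let $\T\subset E(J)$ be isotoped so that $|S\cap\T|$ is minimal. Then any system of disjoint proper arcs in $S$ can be made tight by an isotopy in $S$ rel endpoints.
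\end{lem}

\begin{proof}
Isotope the system to meet $S\cap\T$ minimally, so that there are no bigons. Let $M$ be a piece of $E(J)$ cut along $\T$, and let $R$ be a component of $S\cap M$. By minimality $R$ is incompressible. It also has no boundary compression towards $\T$, since otherwise it would be an annulus parallel into $\T$, and $|S\cap \T|$ could be reduced. Hence the double of $R$ is incompressible, and so $\pi_1$-injective, in the double of $M$ along $\T\cap M$.

If a subarc $s\subset R$ were homotopic into $\T$, its double would be null-homotopic in the double of $M$, hence in the double of $R$. Then $s$ would cut off a bigon.
\end{proof}

For a proper arc $\alpha$ in $E(J)$, let $\ell(\alpha)$ be the loop $\mu\,\alpha\,\mu'^{-1}\alpha^{-1}$, where $\mu$ and $\mu'$ are the positively oriented meridians at the ends of $\alpha$. If $\alpha$ is a core of a crossing disc, $\ell(\alpha)$ is freely homotopic to the crossing circle.

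Let $J=C_1\#\cdots\#C_r$ with $r\geq1$ and each $C_j$ prime, and let $S$ be a minimal genus Seifert surface for $J$. The decomposing spheres can be chosen to meet $S$ in one arc each. This gives a decomposition
\begin{equation}\label{dec}
E(J)=(P\times S^1)\cup Y_1\cup\dots\cup Y_r,\qquad S\cap(P\times S^1)=P\times\{1\}.
\end{equation}
Here $Y_j$ is the exterior of $C_j$, $P$ is a disc with $r$ holes, and the circle fibers are meridians. The knot $J$ meets a meridian disc of the solid torus $S^3\setminus\Int Y_j$ once. The tori $\partial Y_j$ meet $S$ in one curve each, which is the least possible.

\begin{lem}\label{loops}
\begin{enumerate}
\item[(a)] Let $J$ be prime and let $\T$ be a union of disjoint companion tori. If a tight proper arc $\alpha$ meets a torus of $\T$, then $\ell(\alpha)$ cannot be homotoped off that torus.
\item[(b)] Let $\T=\bigcup\partial Y_j$ as in (\ref{dec}), and let $\alpha$ be a tight proper arc with $k$ subarcs in $\bigcup Y_j$. If $k=0$, then $\ell(\alpha)$ is null-homotopic. If $k=1$, it is homotopic to an essential loop in the piece $Y_j$ that $\alpha$ enters. If $k\geq2$, there is a torus $\partial Y_j$ off which it cannot be homotoped. In particular, $\ell(\alpha)$ is null-homotopic only if $k=0$.
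\end{enumerate}
\end{lem}

\begin{proof}
(a) The subarcs of $\ell(\alpha)$ are the inner subarcs of $\alpha$ and two arcs of the form $p\mu^{\pm1}p^{-1}$. By Lemma \ref{prime}(b), the latter are not homotopic into $\T$. So $\ell(\alpha)$ is tight.

(b) Write $\alpha=p_0s_1p_1\cdots s_kp_k$, with each $p_i$ in $P\times S^1$ and each $s_i$ in $\bigcup Y_j$. The fiber is central in $\pi_1(P\times S^1)$, which settles the case $k=0$. For $k\geq 1$, slide the two meridians along $p_0$ and $p_k$ to meridians $m,m'$ on $\T$. If $k=1$ we get $m\,s_1m'^{-1}s_1^{-1}$, which is essential by Lemma \ref{prime}(a). If $k\geq2$ we get the cyclic word
\[
(s_1^{-1}ms_1)\,p_1s_2\cdots p_{k-1}\,(s_km'^{-1}s_k^{-1})\,p_{k-1}^{-1}\cdots s_2^{-1}p_1^{-1},
\]
which is tight by the same lemma.
\end{proof}

\subsection{When the genus drops by one}

Call a collection \emph{reduced} if no ball disjoint from $L$ meets $K$ in a single knotted arc. Since the twists are homeomorphisms of the exterior of $L$, we may replace $K$ by any $K_I$ in this definition.

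\begin{lem}\label{vzero}
Suppose that a regular collection has $g(K)=g(K')+1$ and that $K'$ is non-trivial. Then $n=2$. After an isotopy of the collection, $K'$ and both discs lie in the interior of a solid torus $V_0$ such that the core of $V_0$ is prime and $K'$ meets a meridian disc of $V_0$ once.
\end{lem}

\begin{proof}
By Section 3, $n=2$ and there is a $\{1\}$-surface $F$ of genus $g(K')$. Using the rectangle $G_1$ of Lemma \ref{rect}, move $\alpha_2$ to a push-off of $\beta_1\subset F$. The loops $\ell(\alpha_1)$ and $\ell(\beta_1)$ are homotopic to $L_1$ and $L_2$, so they are null-homotopic in $E(K')$.

Take the decomposition (\ref{dec}) for $K'$ and $F$. By Lemmas \ref{tight} and \ref{loops}(b), each of $\alpha_1$ and $\beta_1$ can be isotoped in $F$ into $P\times\{1\}$. The two arcs may cross. However, $\alpha_2$ follows $\beta_1$ while staying off $F$, so the cores remain disjoint throughout. Now shrink the discs and put $V_0=S^3\setminus\Int Y_1$.
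\end{proof}

Once the discs lie in $V_0$, every $K_I$, including $K$, lies in $V_0$ with winding number one. The next lemma is in the spirit of results on the growth of genus in twist families; compare \cite{BT}.

\begin{lem}\label{twist}
In the situation of Lemma \ref{vzero}, suppose that the collection is reduced. Then there is an orientation-preserving homeomorphism $h$ of $V_0$ such that the image of the collection transforms $h(K)$ to $K'$ and $g(h(K))\geq g(K')+2$.
\end{lem}

\begin{proof}
Let $\tau$ be a full twist of $V_0$ along a meridian disc that meets $K'$ once, chosen so that $\tau(K')=K'$. By Lemma \ref{inV}, the image of the collection under $\tau^m$ transforms $\tau^m(K)$ to $K'$. Let $g_m$ be the least genus of a Seifert surface for $K'$ disjoint from $\tau^m(L)$. By Theorem \ref{gab}, $g_m=\max\{g(\tau^m(K)),g(K')\}$. So it suffices to prove that $g_m\to\infty$.

Let $N$ be the exterior of $K'\cup L$ in $V_0$. The group $H_1(N)$ is freely generated by the meridians $\mu,\mu_1,\mu_2$ of $K',L_1,L_2$ and the preferred longitude $\lambda$ of $V_0$. The longitude of $L_i$ is null-homologous in $N$, and the meridian of $V_0$ is homologous to $\mu$. Let $\varphi,d\in H^1(N)$ be the elements of the dual basis that correspond to $\mu,\lambda$. Let $x$ be the Thurston seminorm of $N$ \cite{Th}.

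Among the surfaces of genus $g_m$, choose $S_m$ to meet $\partial V_0$ in the fewest curves. These curves are essential in $\partial V_0$. As $\partial V_0$ is incompressible in $E(K')$, they are essential in $S_m$ too. So the surface $\tau^{-m}(S_m\cap V_0)\subset N$ has complexity at most $2g_m-1$. It is dual to $\varphi\pm md$, because $\tau^m(\lambda)$ has linking number $\pm m$ with $K'$. Therefore
\[
2g_m-1\ \geq\ x(\varphi\pm md)\ \geq\ m\,x(d)-x(\varphi),
\]
and it remains to show that $x(d)>0$.

Suppose that $d$ is dual to a union of spheres, discs, annuli and tori. The boundary of this union on $\partial V_0$ is homologous to a meridian of $V_0$. So the boundary of some component $R$ represents a non-zero multiple of that meridian on $\partial V_0$. Curves on $\partial N(L_i)$ represent multiples of $\mu_i$, and $\partial R$ is null-homologous in $N$. Hence $R$ is an annulus joining a meridian of $V_0$ to a meridian of $K'$. It extends to a meridian disc of $V_0$ that misses $L$ and meets $K'$ once. The union of $Y_1$ with a neighborhood of this disc is a ball that misses $L$ and meets $K'$ in a knotted arc. This is impossible for a reduced collection.
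\end{proof}

\begin{pro}\label{off}
Let a collection for $K$ be regular and reduced, and let $T$ be a companion torus of $K$. Then each $L_i$ is homotopic in $E(K)$ to a curve disjoint from $T$.
\end{pro}

\begin{proof}
If $g(K)\geq g(K')+2$, this follows from Theorem \ref{st}. Otherwise $g(K)=g(K')+1$ and $n=2$, by Section 3. If $K'$ is trivial, then $K$ is a $2$-bridge knot by \cite[Theorem 5.1]{KL1}, and so it has no companion torus \cite{Sc}. We may therefore take $V_0$ and $h$ as in Lemmas \ref{vzero} and \ref{twist}.

By Lemma \ref{prime}(c) we may assume that $T$ misses $\partial V_0$. If $T$ lies outside $V_0$, it misses $L$. So suppose that $T\subset W=V_0\cap E(K)$. Homotope $L_i$ in $W$ to a curve $c$ that meets $T$ in the fewest points. Then $c$ is tight with respect to $T$ in $W$.

The manifold $E(h(K))$ is the union of $h(W)$ and $Y_1$ along the incompressible torus $\partial V_0$. So $h(T)$ is incompressible in $E(h(K))$. Also, each piece of $h(W)$ cut along $h(T)$ is $\pi_1$-injective in the corresponding piece of $E(h(K))$. Thus $h(c)$ is tight with respect to $h(T)$ in $E(h(K))$.

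The twist along $h(D_i)$ lowers the genus of $h(K)$ by at least two. By Theorem \ref{st}, $h(L_i)$ can be moved off $h(T)$; this is also clear if $h(T)$ is boundary parallel. Hence the tight curve $h(c)$ misses $h(T)$, and so $c$ misses $T$.
\end{proof}

\section{The proof of the main result}

We first remove local knots, and then show that a prime knot remains.

\begin{lem}\label{untie}
Let a collection for $K$ be regular, and let $B$ be a ball disjoint from $L$ that meets $K$ in a knotted arc, of type $R$. Replace this arc by an unknotted one to obtain a knot $\bar K$. Then $L$, with the same orders, is the crossing link of a regular collection that transforms $\bar K$ to a knot $\bar K'$ with $K'=\bar K'\#R$.
\end{lem}

\begin{proof}
We first choose new crossing discs for $L$ that miss $B$. If $\partial B$ meets the discs, take an innermost circle on $\partial B$ whose disc $\delta\subset\partial B$ contains at most one point of $K$. The circle also bounds a disc $\delta'$ in some $D_i$, and $K$ meets $\delta\cup\delta'$ algebraically zero times. If $\delta$ missed $K$ while $\delta'$ contained both points of $K\cap D_i$, then $L_i$ would be nugatory for $K$, contrary to (\ref{not}). So $\delta$ and $\delta'$ contain equally many points of $K$. Replacing $\delta'$ by a push-off of $\delta$ gives disjoint crossing discs with fewer intersections. Eventually the discs miss $B$.

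Now $K_I=\bar K_I\#R$ for every $I$. By unique factorization, the knots $\bar K_I$, $I\neq\emptyset$, have a common type $\bar K'$, which differs from that of $\bar K$. Finally, suppose that $L_j$ bounds a disc missing $K_I$. This disc meets $\partial B$ in circles that do not link $K_I$, and which therefore bound discs in $\partial B\setminus K_I$. Exchanges move it off $B$. So $L_j$ is nugatory for $\bar K_I$.
\end{proof}

\begin{lem}\label{isprime}
A regular collection for $K$ is reduced if and only if $K$ is prime.
\end{lem}

\begin{proof}
If it is not reduced, then $K=\bar K\#R$ as in Lemma \ref{untie}, and $g(\bar K)>g(\bar K')\geq 0$ by Lemma \ref{descent}. So $K$ is composite.

Conversely, let the collection be reduced. By Lemma \ref{descent}, $K$ is non-trivial, and by Theorem \ref{gab} it has a minimal genus Seifert surface $S$ adapted to all the discs. Take the decomposition (\ref{dec}) for $K$ and $S$, and suppose that $r\geq2$. Then every $\partial Y_j$ is a companion torus. Make the cores $\alpha_i\subset S$ tight by Lemma \ref{tight}. By Proposition \ref{off} and Lemma \ref{loops}(b), each core has at most one subarc in $\bigcup Y_j$. It has at least one, since otherwise $L_i$ would be nugatory for $K$ by Lemma \ref{dehn}.

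We claim that all the cores enter the same piece. Suppose, say, that $\alpha_1$ enters $Y_1$ and $\alpha_2$ enters $Y_2$. The homotopy in Lemma \ref{loops}(b) from $L_2$ to an essential loop of $Y_2$ takes place in $D_2$ and in the two vertical annuli over $\alpha_2\cap (P\times\{1\})$. After shrinking, $D_1$ misses these annuli and $Y_2$. So the homotopy persists in $E(K_{\{1\}})$. The knot $K_{\{1\}}$ has winding number one in $S^3\setminus\Int Y_2$, so $Y_2$ is $\pi_1$-injective in its exterior. Thus $L_2$ is essential in $E(K_{\{1\}})$, contradicting regularity. This proves the claim.

So we may assume that the cores meet $P$ in disjoint arcs, each joining $\partial S$ to $\partial Y_1$. Every region into which these arcs cut $P$ meets $\partial S$. Hence there is an arc $\rho\subset P$ from $\partial Y_2$ to $\partial S$ that misses all the cores. The annulus $\rho\times S^1$ extends to a disc meeting $K$ once. The union of $Y_2$ with a neighborhood of this disc is a ball that meets $K$ in a knotted arc. It misses the cores, and after shrinking it misses $L$. This contradiction shows that $r=1$.
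\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the theorem for every regular collection.

(a) By Lemma \ref{isprime}, the collection is reduced. By Lemma \ref{descent} and Theorem \ref{gab}, $K$ has a minimal genus Seifert surface $S$ adapted to all the discs. Isotope $T=\partial V$ to meet $S$ minimally, and make all the cores tight by Lemma \ref{tight}. By Proposition \ref{off} and Lemma \ref{loops}(a), no core meets $T$. Shrinking now places all the discs in $V$, and Lemma \ref{inV} shows that $K$ is $n$-adjacent to $K'$ in $V$. The same argument applies simultaneously to any family of disjoint companion tori.

(b) Apply Lemma \ref{untie} until the collection is reduced. The process stops because each step lowers the genus. The resulting knot $\bar K$ is prime by Lemma \ref{isprime}.

Finally, let $T$ be any companion torus of $K$. Make the local knots small, so that $K$ lies with winding number one in a tubular neighborhood $N(\bar K)$ disjoint from $L$. By Lemma \ref{prime}(c), we may assume that $T$ lies in $N(\bar K)$ or in $E(\bar K)$. If $T$ lies in $N(\bar K)$ or is parallel to its boundary, we are done. Otherwise $T$ is a companion torus of $\bar K$, and (a) moves it off $L$ within $E(\bar K)\subset E(K)$.
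\end{proof}

\begin{proof}[Proof of Corollary \ref{model}]
The satellite embedding $V_1\to V$ carries crossing discs to crossing discs and commutes with twists along them. So the equivalence follows from Theorem \ref{main}(a). Twists do not change the winding number. If it is non-zero, then $\partial V$ is incompressible in $E(K')$, so it is either a companion torus of $K'$ or boundary parallel.
\end{proof}

\begin{remark}
Let $K$ be prime. The crossing discs can be moved into $V$ with no hypothesis on cosmetic crossings if $g(K)\geq g(K')+2$, or if $g(K)>g(K')$ and all $|q_i|\geq2$. Indeed, in the proof of (a), Theorem \ref{st} then replaces Proposition \ref{off}.
\end{remark}

\section{Sharpness}

We use the Brunnian examples of \cite{AK,HL} and \cite[Section 5]{KL3}. What is new is that their genus is the least possible.

\begin{proof}[Proof of the equality statement in Theorem \ref{genus}]
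It suffices to find a knot $J$ that is $n$-adjacent to the unknot and has genus one if $n=2$, and genus $n$ if $n\geq 3$. We can then take $K=K'\#J$. For $n=2$ the trefoil will do.

Let $n\geq3$, and let $U$ be a round circle bounding a disc $F_0$ in a plane. Choose $n$ disjoint subarcs $u_i$ of $U$, and join the ends of each by an arc $\alpha_i$ above the plane. Choose the $\alpha_i$ so that any $n-1$ of them are isotopic rel endpoints to standard semicircles, while the link $\bigcup(\alpha_i\cup u_i)$ is non-trivial. Milnor's Brunnian links \cite{Mi} provide such arcs. Let $D_i$ be a thin crossing disc with core $\alpha_i$, framed so that it is nugatory when $\alpha_i$ is in standard position. Let $J$ be the result of twisting $U$ once along every $D_i$. Twisting along a proper subset of the discs leaves $U$ trivial, so $J$ is $n$-adjacent to the unknot.

Each $L_i$ meets $F_0$ in two points of opposite sign. Tubing $F_0$ along subarcs of the $L_i$ gives a Seifert surface of genus $n$ disjoint from $L$, so $g(J)\leq n$. If $J$ were trivial, then by Theorem \ref{gab}, $U$ would bound a disc containing a core of every $D_i$. The link $\bigcup(\alpha_i\cup u_i)$ would then be trivial. So $J$ is non-trivial, and the inequality of Theorem \ref{genus} gives $g(J)=n$.
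\end{proof}

\begin{remark}\label{none}
Theorem \ref{main} is false for $n=1$, even for fibered $K'$. The $(2,13)$-cable of the right-handed trefoil is a positive braid knot. It can therefore be unknotted by crossing changes through positive braid knots \cite{BLSS}, all of which are fibered. In such a sequence, let $K$ be the last knot that has winding number two in a companion solid torus $V$, and let $K'$ be the next knot.

Suppose that the crossing circle missed $\partial V$. Every curve on $\partial V$ has even linking number with $K$, so no circle of $D_1\cap\partial V$ separates the two points of $K\cap D_1$. Then $D_1$ could be shrunk into $V$, and $K'$ would also have winding number two in $V$. This contradicts the choice of $K$.
\end{remark}

\begin{remark}\label{cosm}
The hypothesis on $K'$ in Theorem \ref{genus} is necessary. Suppose that a twist of order $q$ along a disc $D$ preserves $K'$ and that $\partial D$ is not nugatory. Write $K'(m)$ for the result of the twist of order $m$. By \cite[Theorem 4.3]{KL2}, the knots $K'(-kq)$, $k\geq1$, are not all isotopic to $K'$. Let $K=K'(-kq)$ be the first one that is not. Two parallel copies of $D$, each with order $q$, transform $K$ to $K'$. By Theorem \ref{gab}, $K'$ has a minimal genus Seifert surface disjoint from $\partial D$, so $g(K)\leq g(K')$.

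Thus a knot $K'$ has no cosmetic crossings if and only if every other knot that is $2$-adjacent to it has larger genus.
\end{remark}

\end{document}
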